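# A short proof that the triplet algebra and restricted quantum $\mathfrak{sl}_2$ have equivalent module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Nagatomo and Tsuchiya that, for every $p\ge2$, the module categories of the triplet vertex operator algebra $W(p)$ and of $\bar U_q(\mathfrak{sl}_2)$, $q=e^{\pi i/p}$, are equivalent as abelian categories. The arrows of the common quiver are written as products of modes, and the projective covers are given by one commutator formula. The proof uses no integrals over twisted cycles and no tensor categories.

## 1. Introduction

Fix $p\ge2$ and $q=e^{\pi i/p}$. A *module* over $W=W(p)$ is assumed to be a direct sum of finite-dimensional generalized $L_0$-eigenspaces, with weights in finitely many sets $h+\mathbb Z_{\ge0}$. Modules over finite-dimensional algebras are finite-dimensional. The restricted quantum group $\bar U_q(\mathfrak{sl}_2)$ is the quotient of $U_q(\mathfrak{sl}_2)$ by $\mathsf E^p=\mathsf F^p=0$, $\mathsf K^{2p}=1$.

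Consider the quiver with vertices $e,f$ and arrows $a_0,a_1:e\to f$ and $b_0,b_1:f\to e$. Put $a(t)=a_0+ta_1$ and $b(t)=b_0+tb_1$. Let $B$ be its path algebra modulo the relations

$$a(t)b(t)=0,\qquad b(t)a(t)=0\qquad(t\in\mathbb C).\tag{1}$$

Then $B$ has basis $e,f,a_0,a_1,b_0,b_1,b_0a_1,a_0b_1$. Its indecomposable projectives $Be$ and $Bf$ have dimension four, with simple socles spanned by $b_0a_1$ and $a_0b_1$ respectively. In particular, every nonzero two-sided ideal contains $b_0a_1$ or $a_0b_1$.

It is classical that $\bar U_q(\mathfrak{sl}_2)$ is Morita equivalent to $\mathbb C\times\mathbb C\times B^{p-1}$. This goes back to [Su, Xi]. It is stated in this form in [KS, §2.2], up to replacing $b_1$ by $-b_1$.

**Theorem.** *There are equivalences of $\mathbb C$-linear abelian categories*

$$W(p)\text{-mod}\;\simeq\;(\mathbb C\times\mathbb C\times B^{p-1})\text{-mod}\;\simeq\;\bar U_q(\mathfrak{sl}_2)\text{-mod}.$$

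*Two of the $2p$ simple $W(p)$-modules are projective. The projective covers of the others are the modules $P^\pm$ constructed in §5.*

### Previous proofs

Feigin, Gainutdinov, Semikhatov and Tipunin conjectured the equivalence and proved it for $p=2$ [FGST].

Nagatomo and Tsuchiya proved it for all $p$ [NT]. They construct screening currents by integrating over twisted cycles, and use them to deform lattice modules as in [FFHST]. They then compute matrix elements of the deformed action and prove projectivity through a sequence of Ext calculations. These calculations rely on extension results for logarithmic Virasoro modules.

McRae and Yang [MY] obtained the projective covers by a different route, from a rigid tensor category of Virasoro modules. Gannon and Negron [GN] proved a ribbon equivalence with a quasi-Hopf version of the quantum group. Approaches through Nichols algebras appear in [CLR, Le]. These later approaches use logarithmic tensor product theory.

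### What is new

The theorem is due to [NT], and the contribution here is the proof. It starts from the same results of Adamović and Milas [AM] on which [NT] and [MY] build. It has two main ingredients.

1. **Explicit arrows.** We realize $a_i,b_i$ as products of modes. The first relation in (1) holds because $Y(e^{-\alpha},z)e^{-\alpha}$ vanishes to order $2p$. The second comes from conservation of charge. This exhibits the algebra of each non-semisimple block as a quotient of $B$.
2. **Logarithmic modules from a homomorphism.** Any $W$-homomorphism $\phi$ between lattice modules gives a $W$-module on which the nilpotent part of $L_0$ is $[\alpha(0),\phi]$. No formula for $\phi$ is needed. The resulting Jordan blocks force the quotient to be all of $B$.

Projectivity, Loewy structure and the dimensions of the nonzero Ext groups thus become consequences of the theorem instead of steps in its proof.

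The second ingredient uses the infinitesimal form of Li's $\Delta$-operator [Li]. It is related to the deformations of [FFHST] and to Cromer's construction of staggered Virasoro modules from Fock space intertwiners [Cr].

## 2. Background

Let $V_L$ be the lattice vertex algebra of $L=\mathbb Z\alpha$, where $\langle\alpha,\alpha\rangle=2p$, with conformal vector

$$\omega=\tfrac1{4p}\alpha(-1)^2\mathbf 1+\tfrac{p-1}{2p}\alpha(-2)\mathbf 1 .$$

The central charge is $13-6p-6/p$. We write

$$Y(v,z)=\sum_n v_{(n)}z^{-n-1}=\sum_n v_nz^{-n-\operatorname{wt}v},$$

so $v_n$ lowers weights by $n$. *Charge* means the eigenvalue of $\alpha(0)/2p$. The triplet algebra is $W=\ker e^{-\alpha/p}_{(0)}\subset V_L$. Put

$$Q=e^\alpha_{(0)},\qquad F=e^{-\alpha},\qquad H=QF,\qquad E=QH,\qquad \mathfrak w=\operatorname{span}\{F,H,E\},$$

$$h_k=\frac{k^2-(p-1)^2}{4p}.$$

If a module $M$ has weights in a specified set $h+\mathbb Z_{\ge0}$, then $M_n$ denotes its generalized weight space of weight $h+n$, called *level $n$*. The nilpotent part $N$ of $L_0$ commutes with all modes and all module homomorphisms.

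**Facts about $W$.** We use the following results of [AM, §§1–5].

**(A1)** $W$ is $C_2$-cofinite and is semisimple as a Virasoro module. It is strongly generated by $\omega$ and the primary vectors $F,H,E$, which have weight $2p-1$ and charges $-1,0,1$. The operators $\alpha(0)$ and $Q$ are derivations of $W$ that kill $\omega$, and $QE=0$.

**(A2)** The simple modules are $S_0,\dots,S_{2p-1}$, and $S_k$ has lowest weight $h_k$. (In the notation of [AM], $S_{p-i}=\Lambda(i)$ and $S_{2p-i}=\Pi(i)$.) Put $m_k=1$ for $k<p$ and $m_k=2$ for $k\ge p$. As a Virasoro module,

$$S_k\cong\bigoplus_{n\ge0}(2n+m_k)\,L(h_{k+2pn}),$$

where $L(h)$ is irreducible of lowest weight $h$. In particular, the levels of $S_k$ below $p+k$ consist of Virasoro descendants of level $0$.

Each $S_k$ is a subspace of a $V_L$-module, stable under $\alpha(0)$ and $Q$. Its level $0$ has basis $x$ if $k<p$, and basis $x,Qx$ if $k\ge p$, for some charge eigenvector $x$.

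**(A3)** For $0<s<p$, put $X^+=S_{p-s}$, $X^-=S_{p+s}$ and $V^\pm=V_{L+(\mp s-1)\alpha/2p}$. There are exact sequences of $W$-modules

$$0\to X^\mp\to V^\pm\to X^\pm\to0 .$$

**(A4)** Let $M$ have weights in $h_k+\mathbb Z_{\ge0}$, where $0\le k<2p$. If $k=0$ or $k\ge p$, then $M_0$ is semisimple over the Zhu algebra $A(W)$. If $k<p$, then $F_0,H_0,E_0$ vanish on $M_0$.

The first assertion of (A4) follows from [AM, Theorem B]. The second follows from the relation $\prod_{l=p}^{2p-1}([\omega]-h_l)*[w]=0$ for $w\in\mathfrak w$ in [AM, Theorem 5.1]. We do not assume that any logarithmic module exists.

**Facts about Verma modules.** Let $\mathcal V(h)$ be the Virasoro Verma module at our central charge. We use two standard results; see [IK].

**(V1)** (Kac.) Up to a nonzero constant, the Gram matrix $G_n(h)$ at level $n$ has determinant

$$\prod_{i,j\ge1,\ ij\le n}(h-h_{ip-j})^{\operatorname{par}(n-ij)},$$

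where $\operatorname{par}$ is the partition function.

**(V2)** (Feigin–Fuchs.) For $0\le k<l<2p$, the multiplicity $[\mathcal V(h_k):L(h_l)]$ is $1$ if $k+l=2p$, and is $0$ otherwise.

**General facts.** By $C_2$-cofiniteness, $W$-mod is a finite abelian category [Hu]. That is, it is equivalent to the module category of some finite-dimensional algebra.

Strong generation gives the usual reordering rule.

**(R)** A word in modes of $\omega,F,H,E$, applied to $u\in M_0$, equals a linear combination of ordered words of the same total degree and charge, applied to $u$. Here an *ordered* word has no positive modes and has its zero modes on the right.

This follows by induction on the sum of the weights of the generators in the word. Indeed, a commutator of modes of $v$ and $v'$ involves only the vectors $v_{(j)}v'$ with $j\ge0$, and these have weight less than $\operatorname{wt}v+\operatorname{wt}v'$.

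## 3. Two identities for modes

The derivation $Q$ preserves weight and raises charge, so it is locally nilpotent. Hence $e^{tQ}$ is an automorphism of $W$ that fixes $\omega$ and $E$. The vectors

$$w(t)=e^{tQ}F=F+tH+\tfrac{t^2}{2}E\qquad(t\in\mathbb C)$$

span $\mathfrak w$.

**Lemma 1.** *Let $M$ have weights in $h_k+\mathbb Z_{\ge0}$, where $0\le k<p$.*

*(a) Let $w=w(t)$ or $w=E$. If $i+j<2p$, then every product $w_mw_n:M_i\to M_j$ is zero.*

*(b) For every $n$, we have $w(t)_nE_0w(t)_{-n}=0$ on $M_0$.*

*Proof.* (a) Since $\langle\alpha,\alpha\rangle=2p$, we have $Y(F,z)F\in z^{2p}W[[z]]$. Applying $e^{tQ}$ gives the same property for $w(t)$, and taking the leading coefficient in $t$ gives it for $E$. Therefore the modes of $w$ commute, and

$$\big(\partial_z^rY(w,z)\big)Y(w,z)=r!\,Y(w_{(-r-1)}w,z)=0\qquad(0\le r<2p).$$

Taking the component $M_i\to M_j$, we obtain

$$\sum_{m+n=i-j}g(m)\,w_mw_n=0$$

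for every polynomial $g$ of degree less than $2p$. Because the modes commute, a term vanishes on $M_i$ unless $m\le i$ and $n\le i$, that is, unless $-j\le m\le i$. This leaves at most $2p$ values of $m$. Choosing $g$ to vanish at all but one of them isolates each term.

(b) The word $F_nE_0F_{-n}$ has degree $0$ and charge $-1$. By (R), it acts on each vector of $M_0$ as a combination of words in zero modes, each containing $F_0$. These vanish by (A4). This proves the case $t=0$. For general $t$, apply that case to the module $(M,Y(e^{tQ}\,\cdot\,,z))$, which has the same weight spaces. ∎

## 4. Extensions of simple modules

**Lemma 2.** *Every exact sequence $0\to S_k\to M\to S_k\to0$ splits.*

*Proof.* It suffices to show that $M_0$ is semisimple over $A(W)$. For then a complement to $(S_k)_0$ in $M_0$ generates a submodule complementary to $S_k$. By (A4), it remains only to show that $N=0$ when $0<k<p$.

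Suppose $N\ne0$. Then $N$ induces an isomorphism $M/S_k\to S_k$. Hence each $M_n$ is free of rank $\dim(S_k)_n$ over $R=\mathbb C[N]/(N^2)$. In particular, $M_0\cong R$.

Put $s=p-k$. By (V1), $\det G_s(h)$ has a simple zero at $h_k$, coming from $(i,j)=(1,s)$. So

$$\dim(S_k)_s=\dim L(h_k)_s<\operatorname{par}(s).$$

Applying the Virasoro monomials of level $s$ to $M_0$, and then their adjoints, factors the matrix $G_s(h_k+N)$ as

$$R^{\operatorname{par}(s)}\to M_s\to R^{\operatorname{par}(s)}.$$

The middle term is free of smaller rank, so $\det G_s(h_k+N)=0$ in $R$. This contradicts the simplicity of the zero. ∎

**Lemma 3.** *Let $k<l$, and let $M$ be a nonsplit extension with composition factors $S_k$ and $S_l$. Then $(k,l)=(p-s,p+s)$ for some $0<s<p$. Moreover, counting levels from $h_k$:*

*(a) if $S_l$ is the submodule, then $w_{-s}M_0\ne0$ for some $w\in\mathfrak w$;*

*(b) if $S_k$ is the submodule, then $w_sM_s\ne0$ for some $w\in\mathfrak w$.*

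*Proof.* The simple modules have distinct lowest weights, so each is isomorphic to its contragredient. On a contragredient module, $w_n$ acts as minus the transpose of $w_{-n}$ for $w\in\mathfrak w$. We may therefore assume that $S_l$ is the submodule.

Since the extension does not split, $M$ is generated by $M_0\cong(S_k)_0$. Thus $d=h_l-h_k=(l^2-k^2)/4p$ is an integer, and $0<d<p$. By (A2), the levels of $M$ below $d$ consist of Virasoro descendants of $M_0$.

Let $Z=\sum_{n>0}L_{-n}M_{d-n}$, which is the space of such descendants at level $d$. Rule (R) and the relation $[L_m,w_n]\in\mathbb Cw_{m+n}$ give

$$M_d=Z+\sum_{w\in\mathfrak w}w_{-d}M_0.\tag{2}$$

We claim that $Z\ne M_d$. Otherwise the Virasoro submodule generated by $M_0$ would contain the lowest weight space of $S_l$. That submodule is a quotient of $\mathcal V(h_k)^{\oplus m_k}$, so we would have

$$m_l\le m_k\,[\mathcal V(h_k):L(h_l)].$$

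By (V2), the right side is $0$ unless $k+l=2p$. In that case it is $1$, whereas $m_l=2$. This proves the claim.

By (2), we can choose $u\in M_0$, $w\in\mathfrak w$ and $\ell\in(M_d/Z)^*$ with $\ell(w_{-d}u)\ne0$. It remains to determine $d$, which we do by the usual null vector calculation.

For homogeneous $v\in W$, put $\langle v\rangle=\ell(v_{-d}u)$. Since $u$ is primary and $\ell$ kills $Z$, the Virasoro Ward identity reads

$$\langle L_{-n}v\rangle=(-1)^n\big(\operatorname{wt}v+(n-1)h_k-d\big)\langle v\rangle\qquad(n\ge1).$$

By (A1), $w$ generates an irreducible Virasoro module of lowest weight $2p-1$. So the level-three singular vector vanishes:

$$\big(L_{-1}^3-4pL_{-2}L_{-1}+2p(2p-1)L_{-3}\big)w=0 .$$

Apply $\langle\,\cdot\,\rangle$ and divide by $\langle w\rangle$. With $y=d-2p+1$, this gives

$$\begin{aligned}0&=y(y-1)(y-2)-4py(h_k+1-y)+2p(2p-1)(y-2h_k)\\&=d\big((d-p)^2-k^2\big).\end{aligned}$$

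Since $0<d<p$, we get $k=p-d$, and then $l=p+d$. Take $s=d$. ∎

All modules have finite length, so Lemmas 2 and 3 give a decomposition

$$W\text{-mod}\simeq\mathrm{Vect}\oplus\mathrm{Vect}\oplus\mathcal C_1\oplus\dots\oplus\mathcal C_{p-1}.\tag{3}$$

The first two summands have simple objects $S_0$ and $S_p$. The category $\mathcal C_s$ consists of the modules whose composition factors are among $X^+=S_{p-s}$ and $X^-=S_{p+s}$.

## 5. Logarithmic modules

**Lemma 4.** *Let $U_1,U_2$ be $V_L$-modules and let $\phi:U_1\to U_2$ be a $W$-homomorphism. Extend $\phi$ by zero to an endomorphism of $P=U_1\oplus U_2$. For $v\in W$, put*

$$K(v,z)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,z^{-n}\,\big[Y(\alpha(n)v,z),\phi\big].$$

*Then $Y+K$ makes $P$ a $W$-module. It has submodule $U_2$ and quotient $U_1$, and $N=[\alpha(0),\phi]$ on it.*

*Proof.* Put

$$D(z)=\alpha(0)\log z+\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\alpha(n)z^{-n},\qquad \dot Y(v,z)=Y(D(z)v,z).$$

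For $v\in W$ we have $\alpha(0)v\in W$, so the logarithmic term of $\dot Y(v,z)$ commutes with $\phi$. Hence $K(v,z)=[\dot Y(v,z),\phi]$.

We can write $D(z)=\operatorname{Res}_y\log(z+y)\sum_n\alpha(n)y^{-n-1}$. The commutator formula in $V_L$ therefore gives

$$[D(z),Y(u,x)]=Y(D(z+x)u,x),$$

where $D(z+x)$ is expanded in nonnegative powers of $x$.

For $u,v\in W$, consider the following three series, with $x=z_1-z_2$:

$$\dot Y(u,z_1)Y(v,z_2)+Y(u,z_1)\dot Y(v,z_2),$$

$$Y(v,z_2)\dot Y(u,z_1)+\dot Y(v,z_2)Y(u,z_1),$$

$$\dot Y(Y(u,x)v,z_2)=Y\big(Y(D(z_2+x)u,x)v,z_2\big)+Y\big(Y(u,x)D(z_2)v,z_2\big).$$

The sums $D(z_1)u$ and $D(z_2)v$ are finite. Apply rationality, commutativity and associativity for the $V_L$-module $P$ to each of their terms. This shows that corresponding matrix coefficients of the three series are the three standard expansions of a single expression

$$r_0+r_1\log z_1+r_2\log z_2,\qquad r_i\in\mathbb C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}].$$

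Now take the commutator of each series with $\phi$. Since $\phi$ commutes with $Y(u,z_1)$ and $Y(v,z_2)$, we obtain the same statement with $K$ in place of $\dot Y$. The first series then contains no logarithms, so its coefficients $r_1,r_2$ are zero.

Products of two operators $K$ vanish, because each maps $U_1$ to $U_2$ and kills $U_2$. Consequently $Y+K$ satisfies rationality, commutativity and associativity, and hence the Jacobi identity [FHL]. The vacuum axiom holds because $K(\mathbf 1,z)=0$. Truncation holds because the modes of $K(v,z)$ shift weights exactly as those of $Y(v,z)$ do.

Finally, $\alpha(1)\omega=\alpha(-1)\mathbf 1$, and $\alpha(n)\omega\in\mathbb C\mathbf 1$ for $n\ge2$. So the new Virasoro zero mode is $L_0+[\alpha(0),\phi]$. The first summand is semisimple, and the second commutes with it and has square zero. ∎

Fix $0<s<p$. Apply Lemma 4 to the composites

$$\phi^\pm:V^\pm\twoheadrightarrow X^\pm\hookrightarrow V^\mp$$

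from (A3). We obtain modules $P^\pm\in\mathcal C_s$ of length four.

The eigenvalues of $\alpha(0)$ on $V^\pm$ lie in the disjoint sets $\mp s-1+2p\mathbb Z$. So $[\alpha(0),\phi^\pm]$ is nonzero on a weight space exactly when $\phi^\pm$ is. Counting levels from $h_{p-s}$, we conclude:

$$N\ne0\text{ on }(P^+)_0;\qquad N\ne0\text{ on }P^-,\text{ but }N=0\text{ on }(P^-)_0.\tag{4}$$

## 6. Proof of the theorem

By (3), the equivalence follows once we show that $\mathcal C_s\simeq B$-mod. Throughout, levels are counted from $h_{p-s}$. The lowest weight space $T$ of $X^-$ is then at level $s$.

**Step 1: modes on the simple modules.** By (A2), levels $0,\dots,s$ of $X^+$ have a single charge and are killed by $Q$. So the modes of $F$ between these levels vanish. Since $H_n=[Q,F_n]$ and $E_n=[Q,H_n]$, it follows that

$$\text{all modes of }\mathfrak w\text{ between levels }0,\dots,s\text{ of }X^+\text{ vanish.}\tag{5}$$

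On $T$, use the ordered basis $(Qx,x)$ and the matrix units $e_{ij}$. Charge considerations give $Q=e_{12}$ and $F_0=\kappa e_{21}$ for some scalar $\kappa$. Hence

$$H_0=\kappa(e_{11}-e_{22}),\qquad E_0=-2\kappa e_{12}.\tag{6}$$

We have $\kappa\ne0$, because $T$ is a simple $A(W)$-module.

On $T$, the operator $E_0$ has kernel and image $\mathbb CQx$. The operator $w(t)_0=e^{tQ}F_0e^{-tQ}$ has kernel and image $\mathbb C(x+tQx)$. Therefore, on $T$,

$$\ker E_0\cap\ker w(t)_0=0,\qquad E_0T+w(t)_0T=T.\tag{7}$$

**Step 2: the functor.** For $M\in\mathcal C_s$, let $\pi$ be the spectral projection of $M_s$ onto the generalized $\kappa$-eigenspace of $H_0$. Define

$$\Phi(M)=M_0\oplus\pi M_s .$$

This functor is exact. By (5) and (6), $\Phi(X^+)=\mathbb C\oplus0$ and $\Phi(X^-)=0\oplus\mathbb C$, so it is also faithful.

Since $\mathcal C_s$ is a finite abelian category, $\Phi$ is represented by a projective generator. It thus gives an equivalence $\mathcal C_s\simeq A$-mod, where $A$ is the finite-dimensional algebra of natural endomorphisms of $\Phi$. Let $e,f\in A$ be the projections onto the two summands, and let $J$ be the radical of $A$. Then $A/J=\mathbb Ce\oplus\mathbb Cf$.

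Define $a(t)\in fAe$ and $b(t)\in eAf$ by

$$a(t)=\pi E_0\,w(t)_{-s}:M_0\to\pi M_s,\qquad b(t)=w(t)_s\,E_0F_0:\pi M_s\to M_0 .$$

By Lemma 1(a), $E_0E_{-s}=0$ on $M_0$ and $E_sE_0=0$ on $M_s$. So the terms in $t^2$ vanish, and we may write $a(t)=a_0+ta_1$ and $b(t)=b_0+tb_1$.

**Step 3: the elements $e,f,a_i,b_i$ generate $A$.** It suffices to show that the $a_i$ and $b_i$ span $J/J^2$. Its four components with respect to $e,f$ are dual to the $\operatorname{Ext}^1$ groups between the simple modules, and the pairing is given by the action on an extension. The two diagonal components vanish by Lemma 2. So we must show that the $a_i$ and $b_i$ cannot all vanish on a nonsplit extension $M$ with factors $X^+$ and $X^-$. Suppose they do.

If $X^-$ is the submodule, take $u\in M_0$ and put $v=w(t)_{-s}u$. By (5), $v\in T$. Lemma 1(a) gives $w(t)_0v=0$, and (6) gives $E_0v=\pi E_0v=a(t)u=0$. So $v=0$ by (7). This holds for all $t$ and $u$, contradicting Lemma 3(a).

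If $X^+$ is the submodule, then by (5) the map $w(t)_s:M_s\to M_0$ factors through $T$. It kills $w(t)_0T$ by Lemma 1(a). It also kills $E_0F_0\pi T=E_0T$, because $b(t)=0$. So it is zero by (7). This holds for all $t$, contradicting Lemma 3(b).

**Step 4: the relations (1) hold.** Since $2s<2p$, Lemma 1(a) gives $w(t)_{-s}w(t)_s=0$ on $M_s$. Hence $a(t)b(t)=0$.

For the other relation, consider the operator $\rho=E_0F_0\pi E_0+2\kappa^2E_0$ on $M_s$. By Lemma 1(b),

$$b(t)a(t)=w(t)_s\,\rho\,w(t)_{-s}.$$

Each of the three factors commutes with module homomorphisms. By (5) and (6), each vanishes when $M$ is simple. So each maps the relevant level of $\operatorname{rad}^iM$ into $\operatorname{rad}^{i+1}M$, and

$$b(t)a(t)\,\Phi(M)\subset\Phi(\operatorname{rad}^3M)=J^3\Phi(M).$$

Choosing $M$ with $\Phi(M)\cong A$ gives $b(t)a(t)\in J^3$.

Together with Step 3, this shows that $\bigoplus_iJ^i/J^{i+1}$ is a graded quotient of $B$. But $B$ is zero in degree three. Thus $J^3=J^4$, which forces $J^3=0$. Therefore $b(t)a(t)=0$, and we have a surjective homomorphism $B\to A$.

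**Step 5: the homomorphism is injective.** The operator $N$ defines a central nilpotent element of $A$. By (4) and the faithfulness of $\Phi$, the element $Ne$ acts nontrivially on $\Phi(P^+)$, and $Nf$ acts nontrivially on $\Phi(P^-)$.

The algebra $eAe$ is spanned by $e$ and the nilpotent element $b_0a_1$. So $Ne$ is a multiple of $b_0a_1$. Likewise, $Nf$ is a multiple of $a_0b_1$. Hence neither $b_0a_1$ nor $a_0b_1$ lies in the kernel of $B\to A$. Every nonzero ideal of $B$ contains one of them, so $B\cong A$. This proves the equivalence.

**Step 6: projective covers.** By Step 5, some vector of $e\Phi(P^+)$ is not killed by $b_0a_1$. It defines a homomorphism $Be\to\Phi(P^+)$ that is nonzero on the simple socle, and hence injective. Both sides have dimension four, so $\Phi(P^+)\cong Be$. In the same way, $\Phi(P^-)\cong Bf$.

Thus $P^\pm$ is the projective cover of $X^\pm$, and its Loewy layers are $X^\pm$, $X^\mp\oplus X^\mp$, $X^\pm$. The remaining simple modules $S_0$ and $S_p$ are projective by (3). ∎
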